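\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\DBimod}{\mathsf{DBimod}}
\newcommand{\DBimodrqr}{\mathsf{DBimod}^{\mathrm{rqr}}}
\newcommand{\LT}{\mathbb{L}T}
\newcommand{\RH}{\mathbb{R}H}
\newcommand{\pto}{\nrightarrow}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The adjunction criterion for dg bimodules]
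{An elementary proof of the adjunction criterion for dg bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A dg bimodule is a left adjoint in the derived bicategory $\DBimod$ exactly
when it is right compact. Imamura's formal category theory of dg categories is
built on this criterion. We prove it over any commutative ring, using only the
existence of semi-free resolutions. The main step is a direct computation: maps
from a compact h-projective module to a semi-free module form an acyclic complex
modulo maps of finite rank. Neither the theory of compactly generated
triangulated categories nor the closed structure of $\DBimod$ is needed.

We then deduce, in a few lines each, the proarrow equipment of quasi-functors,
the description of equivalences, and the reflection theorems for adjoints and
coproducts.
\end{abstract}

\maketitle
\tableofcontents

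\setcounter{section}{-1}
\section{Introduction}

Fix a commutative unital ring $\kk$. All dg categories are small and
$\kk$-linear.

A \emph{dg bimodule} $X\colon\cA\pto\cB$ assigns a right dg $\cB$-module
$X_A=X(-,A)$ to each object $A\in\cA$, dg functorially in $A$. It is a
\emph{quasi-functor} if every $X_A$ is quasi-isomorphic to a representable
module. Quasi-functors are the morphisms of the homotopy theory of dg categories
\cite{Ke94,To07}. Bimodules compose by the derived tensor product, and in this
way the dg categories with h-projective Hom complexes become the objects of a
bicategory $\DBimod$. Over a field, these are all dg categories. The
quasi-functors form a sub-bicategory $\DBimodrqr$.

Imamura \cite{Im24} studies the inclusion $\DBimodrqr\hookrightarrow\DBimod$ as
a proarrow equipment in the sense of Wood \cite{Wo82}, and uses it to define
homotopical limits and colimits. The equipment structure, the absoluteness of
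finite homotopical colimits and the description of Cauchy completeness are all
derived there from a characterization of the left adjoints in $\DBimod$. Our
purpose is to give a simpler proof of that characterization.

\medskip\noindent\textbf{Results of this paper.}
A bimodule $X\colon\cA\pto\cB$ induces the derived tensor functor
$\LT_X\colon D(\cA)\to D(\cB)$, with right adjoint $\RH_X$. We call $X$
\emph{right compact} if every $X_A$ is compact in $D(\cB)$. We prove
\cite[Theorem A]{Im24} in its full generality.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
For a bimodule $X\colon\cA\pto\cB$ between locally h-projective dg categories,
these conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a left adjoint in $\DBimod$;
\item[(ii)] $\RH_X\colon D(\cB)\to D(\cA)$ preserves coproducts;
\item[(iii)] $X$ is right compact.
\end{enumerate}
When they hold, the right adjoint is the derived $\cB$-linear dual of $X$.
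\end{introthm}

Versions of this statement precede \cite{Im24}. Keller \cite[\S6.2]{Ke94}
treats the induced functors on derived categories, Johnson \cite{Jo08} treats dg
algebras, and Genovese \cite[Corollary 6.6]{Ge17} treats quasi-functors. The
closest earlier work is that of Anno and Logvinenko. They construct homotopy
units and counits in \cite[Proposition 2.11]{AL17}, and they obtain the
bicategorical adjunction over a field in \cite{AL21}.

The substance of the theorem is that the canonical map
\[
\nu\colon Z\otimes_\cB P^\vee\longrightarrow\Hom_\cB(P,Z)
\]
is a quasi-isomorphism when $P$ and $Z$ are h-projective and $P$ is compact. The
proofs known to us establish this in one of two ways. One varies $P$, and
invokes the theorem that the compact objects form the thick closure of the
representables \cite{Ne92}, \cite[\S5.3]{Ke94}. The other varies $Z$, and
invokes infinite d\'evissage for triangulated functors \cite[Lemma 4.2]{Ke94}.
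The adjunction is then obtained from the closed structure of the bicategory
(see \cite[\S16.4]{MS06}), or from explicit trace and action maps. The proof in
\cite{Im24} uses both of the triangulated results just mentioned, together with
h-injective resolutions, derived Kan liftings, and a locally conservative
pseudo-functor to categories.

We compute the cokernel $Q(Z)$ of $\nu$ directly. Let $Z$ be semi-free, with
filtration $(Z_n)$. Compactness applied to the free modules $Z_{n+1}/Z_n$ shows
that $Q(Z)\to Q(Z/Z_n)$ is a quasi-isomorphism for every $n$. Compactness
applied to $\bigoplus_n Z/Z_n$ shows that each cohomology class of $Q(Z)$ dies
in some $Q(Z/Z_n)$. Hence $Q(Z)$ is acyclic. After this, the unit and counit are
obtained by lifting along quasi-isomorphisms, and both triangle identities
reduce to the associativity of composition. The only result quoted, beyond the
elementary properties of dg modules, is the existence of semi-free resolutions.
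In particular the description of compact objects is a by-product of the argument
and not an input (Remark \ref{rem:perfect}).

It is this computation of $Q(Z)$ that we have not found in the literature,
although its ingredients are old. Mapping a module to the direct sum of its
quotients by an exhaustive chain is the standard device in the theory of small
modules \cite{Re69}. Dividing by maps of finite rank is the algebraic Calkin
construction; see for example \cite{Ef17}. Defining the unit by inverting $\nu$
is classical, and our treatment of the unit and counit is a condensed form of
the method of \cite{AL17}.

The other principal results of \cite{Im24} follow quickly.

\begin{introcor}[Corollaries \ref{cor:equiv} and \ref{cor:equipment}]
A bimodule $X$ is an equivalence in $\DBimod$ exactly when $\LT_X$ is an
equivalence. The inclusion $\DBimodrqr\hookrightarrow\DBimod$ is a proarrow
equipment.
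\end{introcor}

Leoncini \cite{Le26} traces this equipment back to Drinfeld \cite{Dr04}, and
constructs its analogue for categories enriched in a monoidal model category.

\begin{introthm}[Theorem \ref{thm:reflection}]
Let $\cA,\cB$ be locally h-projective, and assume that $\cA$ has h-shifts. A
quasi-functor $\cA\pto\cB$ has a left adjoint in $\DBimodrqr$ exactly when the
induced functor $H^0(\cA)\to H^0(\cB)$ has one. A family of objects of $\cA$ has
an h-coproduct exactly when it has a coproduct in $H^0(\cA)$.
\end{introthm}

This is \cite[Theorem G]{Im24}, without the assumption that $\cB$ has h-shifts.
We reduce both parts to one representability lemma. Its idea is the graded
Yoneda argument of \cite[\S2.3]{GLV22}; compare also \cite[Remark 3.9]{LR22}.

\medskip\noindent\textbf{Outline.}
Section \ref{sec:prelim} fixes notation and recalls $\DBimod$. Section
\ref{sec:adj} proves Theorem \ref{thm:A}. Section \ref{sec:qf} contains the
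consequences for quasi-functors.

\section{Preliminaries on dg modules and bimodules}\label{sec:prelim}

\subsection{Dg modules}

Modules are right dg modules unless we say otherwise. We write $\Hom_\cB(M,N)$
for the Hom complex and $h_B=\cB(-,B)$ for a representable module. By the Yoneda
lemma $M(B)=\Hom_\cB(h_B,M)$, so we regard elements of $M$ as morphisms out of
representables. The symbol $\simeq$ between closed morphisms means homotopy.

A module $P$ is \emph{h-projective} if $\Hom_\cB(P,-)$ preserves acyclicity, or
equivalently quasi-isomorphisms. Closed morphisms out of such a $P$ therefore
lift along quasi-isomorphisms up to homotopy, and a quasi-isomorphism between
h-projective modules is a homotopy equivalence. Moreover
$\Hom_{D(\cB)}(P,N[n])=H^n\Hom_\cB(P,N)$. Coproducts in $D(\cB)$ are objectwise
direct sums. Thus an h-projective $P$ is compact if and only if
\begin{equation}\label{eq:compact}
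\bigoplus_i\Hom_\cB(P,N_i)\longrightarrow
\Hom_\cB\Bigl(P,\bigoplus_iN_i\Bigr)
\end{equation}
is a quasi-isomorphism for every family $(N_i)$.

A module is \emph{free} if it is a direct sum of shifts of representables. A
module $Z$ is \emph{semi-free} if it is the union of submodules
$0=Z_0\subseteq Z_1\subseteq\cdots$ with every $Z_{n+1}/Z_n$ free. When
differentials are forgotten, such a filtration splits, so every $Z/Z_n$ is free
as a graded module.

\begin{proposition}[{\cite[Appendix C.8]{Dr04}; cf.\ \cite[\S3.1]{Ke94}}]
\label{prop:semifree}
Semi-free modules are h-projective, and every module is the target of a
quasi-isomorphism from a semi-free module.
\end{proposition}

\subsection{The derived bicategory}

A bimodule $X\colon\cA\pto\cB$ is a module over $\cB\otimes\cA^\op$, with values
$X(B,A)$. We write $D(\cA,\cB)$ for the derived category of such bimodules and
$I_\cA=\cA(-,-)$ for the diagonal bimodule. For $Y\colon\cB\pto\cC$, the
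bimodule $X\otimes_\cB Y\colon\cA\pto\cC$ has values
$X_A\otimes_\cB Y(C,-)$.

From now on all dg categories are \emph{locally h-projective}, meaning that
their Hom complexes are h-projective over $\kk$. The next lemma is standard and
is already needed to define $\DBimod$. We include its proof.

\begin{lemma}\label{lem:hproj}
Let $X\colon\cA\pto\cB$ and $Y\colon\cB\pto\cC$ be h-projective bimodules, and
let $M$ be an h-projective $\cB$-module.
\begin{enumerate}
\item The one-sided modules $X_A$ and $X(B,-)$ are h-projective.
\item The bimodule $X\otimes_\cB Y$ is h-projective.
\item The functor $M\otimes_\cB-$ preserves quasi-isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be an acyclic module of the appropriate kind. The tensor--Hom adjunction
gives
\begin{align*}
\Hom_\cB(X_A,N)&\cong
 \Hom_{\cB\otimes\cA^\op}\bigl(X,\Hom_\kk(\cA(-,A),N)\bigr),\\
\Hom_{\cC\otimes\cA^\op}(X\otimes_\cB Y,N)&\cong
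 \Hom_{\cB\otimes\cA^\op}\bigl(X,\Hom_\cC(Y,N)\bigr),\\
\Hom_{\mathbb Z}(M\otimes_\cB N,\mathbb Q/\mathbb Z)&\cong
 \Hom_\cB\bigl(M,\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)\bigr).
\end{align*}
In each line the inner Hom on the right is acyclic, and hence so are both sides.
For the first line this holds because $\cA$ is locally h-projective. That proves
(1), the case of $X(B,-)$ being symmetric. For the second line it holds by (1)
applied to $Y$, which proves (2). The third line proves (3), since
$\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ preserves and detects acyclicity.
\end{proof}

The bicategory $\DBimod$ has Hom categories $D(\cA,\cB)$, and its composition is
the tensor product of h-projective resolutions. We replace every $1$-cell by
such a resolution. By Lemma \ref{lem:hproj}, $\DBimod$ then takes the following
form. The $1$-cells are the h-projective bimodules, and the $2$-cells are the
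homotopy classes of closed morphisms of degree zero. Composition is the ordinary
tensor product with its usual associator. The identity of $\cA$ is an
h-projective resolution $\pi\colon J_\cA\to I_\cA$, and the unit constraints are
\[
\lambda_X\colon J_\cA\otimes_\cA X\to X,\quad j\otimes x\mapsto\pi(j)x,
\qquad
\rho_X\colon X\otimes_\cB J_\cB\to X,\quad x\otimes j\mapsto x\pi(j).
\]

We have $D(\cA)=\DBimod(\kk,\cA)$, and $\LT_X=-\otimes_\cA X$ is composition
with $X$. In particular $\LT_X(h_A)=X_A$, and an adjunction or equivalence in
$\DBimod$ induces one between derived tensor functors. The right adjoint $\RH_X$
of $\LT_X$ is derived from the functor $N\mapsto(A\mapsto\Hom_\cB(X_A,N))$. For
h-projective $X$ this functor already preserves quasi-isomorphisms, by Lemma
\ref{lem:hproj}(1). So
\begin{equation}\label{eq:RH}
(\RH_XN)(A)=\Hom_\cB(X_A,N).
\end{equation}

\section{Adjunctions in \texorpdfstring{$\DBimod$}{DBimod}}\label{sec:adj}

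\subsection{Morphisms of finite rank}

For a $\cB$-module $P$, let $P^\vee$ be the left module
$B\mapsto\Hom_\cB(P,h_B)$. Composition defines a chain map
\[
\nu_Z\colon Z\otimes_\cB P^\vee\longrightarrow\Hom_\cB(P,Z),
\qquad z\otimes\varphi\longmapsto z\circ\varphi,
\]
which is dg natural in $P$ and $Z$. We think of its image as the morphisms of
finite rank.

\begin{proposition}\label{prop:key}
If $P$ and $Z$ are h-projective and $P$ is compact, then $\nu_Z$ is a
quasi-isomorphism.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:semifree}, $Z$ is homotopy equivalent to a semi-free
module. So we may assume that $Z$ is semi-free, with filtration $(Z_n)$ and
projections $q_n\colon Z\to Z/Z_n$.

Let $Q(N)$ denote the cokernel of $\nu_N$. If $N=\bigoplus_iN_i$ as a graded
module, with each $N_i$ a shift of a representable, then the Yoneda lemma
identifies $\nu_N$ with the injection \eqref{eq:compact} as a graded map. Thus
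$\nu_Z$ is injective, and we must show that $Q(Z)$ is acyclic. If $N$ is free,
the identification respects differentials, so $Q(N)$ is acyclic by compactness.

The sequence
\[
0\to Z_{n+1}/Z_n\to Z/Z_n\to Z/Z_{n+1}\to0
\]
splits as a sequence of graded modules, so it stays exact when the additive
functor $Q$ is applied. Its first term is free. Hence
$Q(Z/Z_n)\to Q(Z/Z_{n+1})$ is a quasi-isomorphism, and therefore so is
$Q(q_n)\colon Q(Z)\to Q(Z/Z_n)$ for every $n$.

Now let a homogeneous $f\in\Hom_\cB(P,Z)$ represent a cocycle of $Q(Z)$. Then
$df$ is a finite sum of morphisms $z\circ\varphi$, so it takes values in some
$Z_m$. Consequently $q_nf$ is closed for $n\ge m$. Every element of $Z$ is
killed by almost all $q_n$, so we obtain a closed morphism
\[
(q_nf)_{n\ge m}\colon P\longrightarrow\bigoplus_{n\ge m}Z/Z_n .
\]
By compactness, $q_nf$ is a coboundary for almost all $n$. For such an $n$ the
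quasi-isomorphism $Q(q_n)$ kills the class of $f$. That class is therefore zero.
\end{proof}

\begin{remark}\label{rem:perfect}
Although we do not need it, the usual description of compact modules follows.
Let $P$ be semi-free and compact, and take $Z=P$. The identity of $P$ is then
homotopic to a closed morphism of finite rank. By induction on the filtration,
any finite set of elements of $P$ lies in a finitely generated semi-free
submodule. So $P$ is a homotopy retract of such a submodule.
\end{remark}

\subsection{The adjunction criterion}

For an h-projective bimodule $X\colon\cA\pto\cB$, define
$X^\vee\colon\cB\pto\cA$ by $X^\vee(A,B)=\Hom_\cB(X_A,h_B)$. This is the derived
$\cB$-linear dual of $X$, called the derived Isbell dual in \cite{Im24}.

\begin{theorem}\label{thm:main}
For a $1$-cell $X\colon\cA\pto\cB$ of $\DBimod$, these conditions are
equivalent:
\begin{enumerate}
\item[(i)] $X$ has a right adjoint in $\DBimod$;
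\item[(ii)] $\RH_X$ preserves coproducts;
\item[(iii)] every $X_A$ is compact in $D(\cB)$.
\end{enumerate}
When they hold, the right adjoint is isomorphic to $X^\vee$ in $D(\cB,\cA)$.
\end{theorem}

\begin{proof}
As agreed, $X$ is h-projective. Hence so is every $X_A$.

(i) $\Rightarrow$ (ii). If $X\dashv Y$, then $\LT_X\dashv\LT_Y$. So $\RH_X$ is
isomorphic to $\LT_Y$, which is itself a left adjoint.

(ii) $\Leftrightarrow$ (iii). By \eqref{eq:RH}, the canonical morphism
$\bigoplus_i\RH_XN_i\to\RH_X(\bigoplus_iN_i)$, evaluated at $A$, is
\eqref{eq:compact} for $P=X_A$.

(iii) $\Rightarrow$ (i). Put $E(A,A')=\Hom_\cB(X_A,X_{A'})$, and let
$\alpha\colon I_\cA\to E$ be the action of $\cA$ on $X$. The elements of $X$,
$X^\vee$, $E$ and $I_\cB$ are all morphisms of $\cB$-modules. We write $\mu$ for
any pairing between these bimodules given by composition. Choose an h-projective
resolution $r\colon Y\to X^\vee$, and set
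\[
c=\mu(1\otimes r)\colon X\otimes_\cB Y\to E,\qquad
e=\mu(r\otimes1)\colon Y\otimes_\cA X\to I_\cB .
\]
The component of $c$ at $(A,A')$ is
\[
X_{A'}\otimes_\cB Y(A,-)\xrightarrow{\,1\otimes r\,}
X_{A'}\otimes_\cB(X_A)^\vee\xrightarrow{\ \nu\ }\Hom_\cB(X_A,X_{A'}).
\]
It is a quasi-isomorphism by Lemma \ref{lem:hproj}(3) and Proposition
\ref{prop:key}. Since $J_\cA$ and $Y\otimes_\cA X$ are h-projective, we may lift
$\alpha\pi$ along $c$, and $e$ along $\pi$. This gives
\[
\eta\colon J_\cA\to X\otimes_\cB Y,\quad c\eta\simeq\alpha\pi,
\qquad
\varepsilon\colon Y\otimes_\cA X\to J_\cB,\quad\pi\varepsilon\simeq e .
\]

The triangle identities for $\eta$ and $\varepsilon$ assert that
\[
\rho_X(1\otimes\varepsilon)(\eta\otimes1)=\lambda_X,
\qquad
\lambda_Y(\varepsilon\otimes1)(1\otimes\eta)=\rho_Y
\]
in the derived categories. Because composition is associative, we have
$\mu(1\otimes e)=\mu(c\otimes1)$ on $X\otimes_\cB Y\otimes_\cA X$, and
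$\mu(e\otimes r)=\mu(r\otimes c)$ on $Y\otimes_\cA X\otimes_\cB Y$. Therefore
\begin{align*}
\rho_X(1\otimes\varepsilon)(\eta\otimes1)
 &\simeq\mu(1\otimes e)(\eta\otimes1)
  =\mu(c\eta\otimes1)\simeq\mu(\alpha\pi\otimes1)=\lambda_X,\\
r\lambda_Y(\varepsilon\otimes1)(1\otimes\eta)
 &\simeq\mu(e\otimes r)(1\otimes\eta)
  =\mu(r\otimes c\eta)\simeq\mu(r\otimes\alpha\pi)=r\rho_Y .
\end{align*}
As $r$ is invertible in $D(\cB,\cA)$, both identities hold. Thus $X\dashv Y$,
and $Y\cong X^\vee$.
\end{proof}

\begin{corollary}[{\cite[Theorem B]{Im24}}]\label{cor:equiv}
A $1$-cell $X$ of $\DBimod$ is an equivalence if and only if $\LT_X$ is an
equivalence of categories.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Representables are compact, and equivalences
preserve compactness, so $X_A=\LT_X(h_A)$ is compact. Theorem \ref{thm:main}
gives an adjunction $(\eta,\varepsilon)\colon X\dashv Y$. The induced adjunction
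$\LT_X\dashv\LT_Y$ has invertible unit and counit, since $\LT_X$ is an
equivalence. Up to the unit constraints, their components at $h_A$ and $h_B$ are
$\eta(-,A)$ and $\varepsilon(-,B)$. Hence $\eta$ and $\varepsilon$ are
quasi-isomorphisms.
\end{proof}

\section{Quasi-functors}\label{sec:qf}

\subsection{The proarrow equipment}

Let $\overline\cA\subseteq D(\cA)$ be the full subcategory of modules isomorphic
to representables. The Yoneda embedding is an equivalence
$H^0(\cA)\to\overline\cA$. A bimodule $X\colon\cA\pto\cB$ is a quasi-functor
precisely when $\LT_X$ restricts to a functor
$\overline X\colon\overline\cA\to\overline\cB$. So identities and composites of
quasi-functors are quasi-functors, and they span a locally full sub-bicategory
$\DBimodrqr$.

A pseudo-functor is a \emph{proarrow equipment} if it is bijective on objects,
is locally fully faithful, and sends every $1$-cell to a left adjoint
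\cite{Wo82}.

\begin{corollary}[{\cite[Theorems 6.1 and C]{Im24}}]\label{cor:equipment}
The inclusion $\DBimodrqr\hookrightarrow\DBimod$ is a proarrow equipment. A
quasi-functor $X$ is an equivalence in $\DBimodrqr$ if and only if both $\LT_X$
and $\overline X$ are equivalences.
\end{corollary}

\begin{proof}
Quasi-functors are right compact, so Theorem \ref{thm:main} gives the first
assertion. By Corollary \ref{cor:equiv}, $X$ has an inverse $Y$ in $\DBimod$
exactly when $\LT_X$ is an equivalence. In that case $\overline X$ is fully
faithful, and $Y$ is a quasi-functor exactly when $\LT_Y\cong(\LT_X)^{-1}$
carries $\overline\cB$ into $\overline\cA$. This says that $\overline X$ is
essentially surjective.
\end{proof}

\subsection{Reflection of adjoints and coproducts}

We use the explicit form of the definitions in \cite[\S6.1]{Im24}. A dg category
$\cA$ \emph{has h-shifts} if $h_A[n]\in\overline\cA$ for all $A\in\cA$ and
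$n\in\mathbb Z$. A left $\cA$-module is \emph{quasi-corepresented} by $C\in\cA$
if it is isomorphic to $\cA(C,-)$ in $D(\cA^\op)$. An \emph{h-coproduct} of a
family $(A_j)$ is an object that quasi-corepresents $\prod_j\cA(A_j,-)$.

\begin{lemma}\label{lem:corep}
Suppose that $\cA$ has h-shifts. An object $C$ quasi-corepresents a left
$\cA$-module $M$ if and only if it corepresents the functor $H^0M$ on
$H^0(\cA)$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, choose a cocycle in $M(C)$ representing the
universal element. It defines a closed morphism $\theta\colon\cA(C,-)\to M$ such
that $H^0\theta_A$ is bijective for every $A$. Given $A$ and $n$, choose $A'$
and a homotopy equivalence $h_{A'}\to h_A[n]$. Tensoring it with a left module
$N$ gives a homotopy equivalence $N(A')\to N(A)[n]$, natural in $N$. This
identifies $H^n\theta_A$ with $H^0\theta_{A'}$. So $\theta$ is a
quasi-isomorphism.
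\end{proof}

\begin{theorem}\label{thm:reflection}
Suppose that $\cA$ has h-shifts.
\begin{enumerate}
\item A quasi-functor $X\colon\cA\pto\cB$ has a left adjoint in $\DBimodrqr$ if
and only if $\overline X$ has a left adjoint.
\item A family $(A_j)$ has an h-coproduct in $\cA$ if and only if it has a
coproduct in $H^0(\cA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) An adjunction $L\dashv X$ of quasi-functors induces $\LT_L\dashv\LT_X$,
which restricts to $\overline L\dashv\overline X$.

Conversely, suppose that $\overline X$ has a left adjoint. For each $B\in\cB$,
the functor
\[
A\longmapsto\Hom_{D(\cB)}(h_B,X_A)=H^0X(B,A)
\]
on $H^0(\cA)$ is then corepresented by some object $C_B$. By Lemmas
\ref{lem:corep} and \ref{lem:hproj}(1), $X(B,-)$ is homotopy equivalent to
$\cA(C_B,-)$. In particular it is compact.

Now regard $X$ as a bimodule $\cB^\op\pto\cA^\op$. This identification reverses
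the order of composition, so it interchanges left and right adjoints. By Theorem
\ref{thm:main}, $X$ therefore has a left adjoint $L$ in $\DBimod$, given by
\[
L(A,B)=\Hom_{\cA^\op}\bigl(X(B,-),\cA(A,-)\bigr).
\]
The Yoneda lemma shows that $L(-,B)$ is homotopy equivalent to $\cA(-,C_B)$. So
$L$ is a quasi-functor.

(2) Apply Lemma \ref{lem:corep} to $M=\prod_j\cA(A_j,-)$, noting that
$H^0M=\prod_jH^0(\cA)(A_j,-)$.
\end{proof}

\end{document}
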